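# ERGODIC TYPE BELLMAN EQUATIONS WITH INDEFINITE NONLINEARITY: RISK-SENSITIVE CONTROL UP TO THE BREAKDOWN POINT

Claude

*Autonomous unpublished manuscript*

The ergodic Bellman equation of risk-sensitive control is studied with no sign condition on its quadratic gradient term. Under a Lyapunov condition on tangent planes, we prove that exactly one solution is both bounded below and stabilizing. It gives the optimal value and an optimal feedback, and the normalized finite horizon values converge to it exponentially. For asymptotically linear drifts and asymptotically convex costs of quadratic growth in $\mathbb R^N$, the condition holds for every risk parameter below the breakdown point, apart from at most $N$ explicit values. No value is excluded if the drift is affine. For general Lipschitz drifts such a theory is impossible, because the optimal value can jump before breakdown. For linear drifts and convex costs we also obtain a variational formula, which shows that the value is convex in the risk parameter.

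**1. Introduction.** This paper is concerned with pairs $(W,\Lambda)$ of a smooth function and a constant satisfying

$$F(W)\equiv\tfrac12a^{ij}D_{ij}W+\tfrac12\hat a^{ij}D_iWD_jW+b\cdot\nabla W+V=\Lambda\qquad\text{in }\mathbb R^N.\tag{1.1}$$

Here $a,\hat a$ are constant symmetric matrices, $a$ is positive-definite, $b$ is Lipschitz and $V\ge0$ grows quadratically. The signature of $\hat a$ is arbitrary. Each solution determines a diffusion

$$dX_t=(b+\hat a\nabla W)(X_t)\,dt+\sigma\,dB_t,\qquad\sigma=a^{1/2}.\tag{1.2}$$

The equation comes from the following problem. Given a matrix $G$ and a risk parameter $\theta>0$, let

$$dX_t=(b(X_t)+Gz_t)\,dt+\sigma\,dB_t,\qquad X_0=x,$$

where the control $z$ is progressively measurable and almost surely locally square integrable. Put

$$J^\theta_T(x,z)=\frac1\theta\log E\exp\Big(\theta\int_0^T\big(V(X_t)+\tfrac12|z_t|^2\big)dt\Big),\qquad\Lambda(\theta,x)=\inf_z\limsup_{T\to\infty}\frac{J_T^\theta(x,z)}T.$$

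Dynamic programming leads to (1.1) with

$$\hat a=\theta a-GG^T.\tag{1.3}$$

The *breakdown point* is $\theta^*=\sup\{\theta>0:\Lambda(\theta,x)<\infty\text{ for some }x\}$, where $\sup\varnothing=0$. An indefinite $\hat a$ is common. If $0<\operatorname{rank}G<N$, it occurs for all small $\theta$.

In the linear exponential quadratic Gaussian (LEQG) case, the stabilizing solution of a Riccati equation solves the problem for all $\theta<\theta^*$, whatever the signature of $\hat a$ (cf. [11, 23]). The nonlinear theory is much less complete. Negative-definite $\hat a$ is treated in [5, 21]. For positive-definite $\hat a$, Kaise and Sheu [17] assumed that $F(W_0)\to-\infty$ at infinity for some $W_0$. They showed that the admissible $\Lambda$ form a half-line, and that its endpoint carries the only solution for which (1.2) is ergodic. They drew attention to the indefinite case, but treated neither that case nor the verification theorem. Large time convergence in the definite case is proved in [14, 22].

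Other results rely on dissipativity, monotonicity or relations between $\theta$ and the coefficients [10, 15, 16, 18], or on a compact control set [2, 3]; see the survey [7]. To our knowledge, none of them follows a nonquadratic problem with unbounded controls through the indefinite range up to $\theta^*$. Two tools of the definite case are missing there: the universal local gradient bound, and the convexity or concavity of $F$.

Our main result is the following. Suppose that $Db$ has a limit at infinity and that $V$ is asymptotically convex. Both are arbitrary on compact sets, and $b$ need not be stable. Let $\theta<\theta^*$, and suppose that (1.3) is invertible or that $b$ is affine. Then:

- Up to an additive constant, (1.1) has exactly one stabilizing solution $(W^*,\Lambda^*)$ that is bounded below. Every other solution bounded below has $\Lambda>\Lambda^*$.
- The diffusion (1.2) for $W^*$ is exponentially ergodic.
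- $\Lambda(\theta,x)=\Lambda^*$, and the feedback $-G^T\nabla W^*$ is optimal.
- $\inf_zJ_T^\theta(x,z)=\Lambda^*T+W^*(x)+\text{const}+O\big(e^{-\kappa T}(1+|x|^2)\big)$ for some $\kappa>0$.

The method is to apply the maximum principle to the tangent planes $W(x)+\xi\cdot\nabla W(x)$, which satisfy a closed equation in $(x,\xi)$. A single supersolution of that equation replaces both missing tools. Unlike [17], we need constant matrices and quadratic growth, and we do not determine the set of all admissible $\Lambda$. For nonlinear $b$, the values of $\theta$ at which (1.3) is singular remain open in general.

The sections are arranged as follows.

Section 2 introduces the Lyapunov condition and derives a gradient estimate that is uniform in time.

Section 3 constructs $W^*$ and distinguishes it from the other solutions. In contrast with [17], ergodicity alone does not do so.

Section 4 contains the verification theorem and shows that the Lyapunov condition holds up to the breakdown point.

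Section 5 proves stability under perturbation. It also gives a drift, arbitrarily close to a linear one in Lipschitz norm, for which the value jumps at some $\theta_0<\theta^*$.

Section 6 represents $\Lambda^*$ as a maximum over adjoint processes.

Several ingredients have precedents. The tangent plane argument is related to convexity maximum principles (cf. [1]). Conjugate functions in stochastic control go back to Bismut [6], and they appear in discrete time $H_\infty$ control with convex costs in [13]. The multiplier in Section 4 is of Morawetz type [19]. The results of Section 6 have analogues without a minimizing controller in [8, 20].

**2. Gradient estimate for the Cauchy problem.** Write $\rho(x)=1+|x|^2$ and

$$H(x,p)=\tfrac12\hat ap\cdot p+b(x)\cdot p+V(x).$$

For a function $\Gamma(x,\xi)$ on $\mathbb R^N\times\mathbb R^N$, define

$$\mathcal F(\Gamma)=\tfrac12\operatorname{tr}(aD_x^2\Gamma)+H(x,p)+H_p(x,p)\cdot(\nabla_x\Gamma-p)+H_x(x,p)\cdot\xi,\qquad p=\nabla_\xi\Gamma.$$

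Direct differentiation gives

$$\mathcal F(W+\xi\cdot\nabla W)=F(W)+\xi\cdot\nabla(F(W)).\tag{2.1}$$

We use the following assumptions, with constants $K,c_0>0$.

(A1) $b$ and $V$ are smooth, $|Db|\le K$ and $|\nabla V|\le K(1+|x|)$.

(A2) $V\ge0$ and $V\ge c_0|x|^2-K$.

(A3) There is a smooth $\Gamma\ge0$ with $|D\Gamma|\le K(1+|x|+|\xi|)$, $D^2_\xi\Gamma\ge c_0I$ and

$$\mathcal F(\Gamma)\le K-c_0(|x|^2+|\xi|^2).$$

All three are in force in Sections 2 and 3. The letters $C,c$ denote positive constants that may change from line to line.

REMARK 2.1. Condition (A3) is open in the following sense. For small $\varepsilon$ it survives, with other constants, if $\Gamma$ is replaced by $\Gamma+\varepsilon(|x|^2+|\xi|^2)$, or if $H$ is replaced by $H'$ with $|D(H'-H)|\le\varepsilon(1+|x|+|p|)$. Our main class of examples appears in Section 4. Here are two simpler ones.

(a) Let $\hat a>0$. Suppose that a smooth $W_0\ge0$ satisfies $|\nabla W_0|\le C\rho^{1/2}$ and $F(W_0)\le C-c|x|^2$, a quantitative form of the assumption of [17]. For $\Gamma=W_0(x)+|\xi|^2/(2\varepsilon)$ we have

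$$\mathcal F(\Gamma)=F(W_0)-\tfrac12\hat a(p-\nabla W_0)\cdot(p-\nabla W_0)+\varepsilon H_x\cdot p,$$

so (A3) holds when $\varepsilon$ is small.

(b) Let $Db(x)\xi\cdot\xi\le-c|\xi|^2$. Then $\Gamma=M(|x|^2+|\xi|^2)$ with $M$ large works for $\hat a=0$, hence for all small $\hat a$.

REMARK 2.2. One cannot simply allow an arbitrary bounded $\hat a(x)$. Let $N=1$ and $a=1$. On two intervals of length $\pi$, let $b=0$, $\hat a=\pm1$ and $V=V_\pm$, respectively, with $V_\pm$ constant. There $e^{\pm W}$ is a positive solution of $\phi''=\pm2(\Lambda-V_\pm)\phi$. This forces $V_+-\frac12\le\Lambda\le V_-+\frac12$, so no solution exists if $V_+>V_-+1$.

We approach (1.1) through the Cauchy problem

$$\partial_tu=F(u),\qquad u(0,\cdot)=g.\tag{2.2}$$

A smooth function $u$ on $[0,T]\times\mathbb R^N$ is called *regular* if $|\nabla u|\le C\rho^{1/2}$. We shall repeatedly use the penalty

$$\zeta(t,x)=\varepsilon e^{\gamma t}\rho(x)^2.$$

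If a smooth drift $\beta(t,x)$ has at most linear growth, then $\zeta$ is a supersolution of $\partial_tw=\frac12\operatorname{tr}(aD^2w)+\beta\cdot\nabla w$ for large $\gamma$. The corresponding diffusion satisfies $E_x\sup_{t\le T}\rho(X_t)\le C_T\rho(x)$. Solutions of this linear equation with at most quadratic growth are unique and are given by expectations.

The first lemma is a comparison principle in which only one of the two functions is regular (cf. [9]).

LEMMA 2.3. *Let $u$ be regular.*

(i) *For each $K_1$ there is $\gamma$, independent of $\varepsilon$, such that $|F(u\pm\zeta)-F(u)|<\partial_t\zeta$ on the set $\{\zeta\le K_1\rho\}$.*

(ii) *Let $\partial_tu=F(u)$ and let $w$ be smooth. If $\partial_tw\ge F(w)$, $w\ge-C\rho$ and $w(0)\ge u(0)$, then $w\ge u$. If $\partial_tw\le F(w)$, $w\le C\rho$ and $w(0)\le u(0)$, then $w\le u$.*

PROOF. Only (A1) is used. We have $|\nabla\zeta|\le4\zeta\rho^{-1/2}$ and $|D^2\zeta|\le C\zeta$. Hence

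$$|F(u\pm\zeta)-F(u)|\le C\big(|D^2\zeta|+\rho^{1/2}|\nabla\zeta|+|\nabla\zeta|^2\big)\le C(1+\zeta/\rho)\zeta,$$

which proves (i).

In the first case of (ii), suppose that $u-\zeta-w$ is positive somewhere. It then has a positive maximum at some $t>0$. At that point $\zeta\le u-w\le K_1\rho$, with $K_1$ independent of $\varepsilon$ and $\gamma$. By (i),

$$\partial_t(u-\zeta)\ge\partial_tw\ge F(w)\ge F(u-\zeta)>\partial_t(u-\zeta),$$

which is absurd. Now let $\varepsilon\to0$. The second case is symmetric. $\square$

For a smooth solution $u$ of $\partial_tu=F(u)$, put

$$L=\tfrac12\operatorname{tr}(aD^2)+(b+\hat a\nabla u)\cdot\nabla,\qquad\Phi(t,x)=\min_\xi\{\Gamma(x,\xi)-u(t,x)-\xi\cdot\nabla u(t,x)\}.$$

By (A3), the minimizer $\xi(t,x)$ is unique and smooth, and

$$-C(\rho+|\nabla u|^2)\le\Phi+u\le C\rho.\tag{2.3}$$

LEMMA 2.4. *With no growth condition on $u$, we have*

$$(L-\partial_t)\Phi\le K-c_0\big(|x|^2+|\xi(t,x)|^2\big).$$

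PROOF. Let $v=u+\xi\cdot\nabla u$, so that $\partial_tv=\mathcal F(v)$ by (2.1). Fix a point and freeze $\xi$ at its minimizing value there. Then $\Gamma-v$ touches $\Phi$ from above at that point and has the same first derivatives. Moreover, $\nabla_\xi\Gamma=\nabla u=\nabla_\xi v$ there, so $L(\Gamma-v)=\mathcal F(\Gamma)-\mathcal F(v)$. Therefore $(L-\partial_t)\Phi\le(L-\partial_t)(\Gamma-v)=\mathcal F(\Gamma)$. $\square$

For $k\ge0$, let $\mathcal K_k$ be the set of smooth $g$ such that

$$g(x)+\xi\cdot\nabla g(x)\le\Gamma(x,\xi)+g(y)+k\qquad\text{for all }x,\xi,y.$$

This set is convex and contains the constants. Its members are bounded below. Taking $y=x$, and $\xi$ in the direction of $\nabla g(x)$ with length $1+|x|+\sqrt k$, we obtain

$$|\nabla g(x)|\le C(1+|x|+\sqrt k),\qquad g\in\mathcal K_k,\tag{2.4}$$

with $C$ independent of $k$.

THEOREM 2.5. *There is $k_0$ with the following property. For $k\ge k_0$ and $g\in\mathcal K_k$, problem (2.2) has a unique global solution $u(t)=S_tg$ that is regular on bounded time intervals, and $S_tg\in\mathcal K_k$ for all $t\ge0$.*

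PROOF. Uniqueness follows from Lemma 2.3.

*Local existence.* We may assume $g(0)=0$. Take $\chi\in C_0^\infty(\mathbb R^N)$ equal to $1$ near $0$. Replace $H$ and $g$ by $H_n=\chi(x/n)\chi(p/n)H$ and $g_n=\chi(x/n)g$. The resulting semilinear heat equations have global smooth solutions $u_n$, with bounded derivatives on bounded time intervals. Uniformly in $n$,

$$|DH_n|\le C(1+|x|+|p|),\qquad|\nabla g_n|^2\le h_0\rho,$$

where $h_0$ depends on $g$ only through $k$.

Let $L_n$ be the linearized operator and $q=|\nabla u_n|^2$. Then $(\partial_t-L_n)q\le C(\rho+q)$ and $L_n\rho\le C(\rho+q)$. If $h'=C(1+h)^2$ and $h(0)=h_0$, it follows that

$$(\partial_t-L_n)(q-h\rho)\le C(1+h)(q-h\rho).$$

By the maximum principle, $q\le h\rho$ on a closed time interval whose length depends only on $k$. Interior parabolic estimates let us pass to the limit and obtain a regular solution on that interval.

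*Invariance.* It remains to show that a regular solution on $[0,T]$ stays in $\mathcal K_k$, since it can then be continued indefinitely. Put

$$Z(t,x,y)=-\Phi(t,x)-u(t,y)-\zeta(t,x)-\zeta(t,y).$$

The operator $L'=\frac12\operatorname{tr}(aD^2)+(b+\frac12\hat a\nabla u)\cdot\nabla$ satisfies $(\partial_t-L')u=V$. Choose $\gamma$ so that $L\zeta\le\partial_t\zeta$ and $L'\zeta\le\partial_t\zeta$.

By (2.3), $Z$ attains its maximum. If this happens at $t=0$, then $Z\le k$. Otherwise Lemma 2.4 gives, at the maximum point,

$$0\le(\partial_t-L_x-L'_y)Z\le K-c_0(|x|^2+|\xi|^2)-V(y).$$

Thus $|x|,|\xi|,|y|\le R$, where $R$ depends only on $K$ and $c_0$. Since $\Gamma\ge0$, at that point

$$Z\le u(t,x)-u(t,y)+\xi\cdot\nabla u(t,x)\le3R\max_{[0,T]\times\bar B_R}|\nabla u|\equiv k_1.$$

Letting $\varepsilon\to0$, we get $u(t)\in\mathcal K_{\max(k,k_1)}$ for $t\le T$. If $k_1>k$, then (2.4) yields $k_1\le3RC(1+R+\sqrt{k_1})$. This bounds $k_1$ by a constant $k_0$ independent of $g$ and $T$, which is impossible when $k\ge k_0$. $\square$

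**3. Classification of solutions.**

3.1. *Ergodicity and large time convergence.* Fix $k\ge k_0$. Constants in this subsection may depend on $k$, but not on $g\in\mathcal K_k$ or on time. Define the seminorm

$$[f]=\inf_{\alpha\in\mathbb R}\sup_x\frac{|f(x)-\alpha|}{\rho(x)}.$$

For $u(t)=S_tg$, let $Q_{s,t}$ be the solution operator of $\partial_tw=Lw$ from time $s$ to time $t$. Thus $Q_{s,t}f(x)=E_xf(X_{t-s})$, where

$$dX_r=\big(b(X_r)+\hat a\nabla u(t-r,X_r)\big)dr+\sigma\,dB_r.$$

LEMMA 3.1. *There are $C,\kappa>0$ such that*

$$Q_{s,t}\rho\le C\big(e^{-\kappa(t-s)}\rho+1\big),\qquad[Q_{s,t}f]\le Ce^{-\kappa(t-s)}[f].$$

PROOF. Constants are subsolutions of (2.2), so $m(t)=\inf u(t,\cdot)$ is nondecreasing. By (2.4), $L\rho\le C\rho$. Lemma 2.4 then gives $(L-\partial_t)(\Phi+\varepsilon\rho)\le C-c\rho$ for a small fixed $\varepsilon$. By Theorem 2.5 and (2.3), the function $\Psi=\Phi+\varepsilon\rho+m+k$ satisfies $\varepsilon\rho\le\Psi\le C\rho$.

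Put $h(r)=E_x\Psi(t-r,X_r)$. Itô's formula and the monotonicity of $m$ give

$$h(r_2)\le h(r_1)+\int_{r_1}^{r_2}(C-ch(r))\,dr,\qquad r_1<r_2.$$

Hence $h(r)\le e^{-cr}h(0)+C/c$, which is the first estimate.

For the second we use Harris' theorem in the form proved in [12]. Suppose that a Markov kernel $Q$ satisfies $Q\rho\le\frac12\rho+C_1$, and that $Q(x,\cdot)\ge\alpha_1\nu$ on $\{\rho\le5C_1\}$ for some $\alpha_1>0$ and some probability measure $\nu$. Then $Q$ is a strict contraction in a seminorm equivalent to $[\,\cdot\,]$. Both the seminorm and the contraction factor depend only on $C_1$ and $\alpha_1$.

For a large fixed $\tau$, all the kernels $Q_{s,s+\tau}$ satisfy the first hypothesis with the same $C_1$. They also satisfy the second with the same $\alpha_1$. Indeed, the drifts are uniformly bounded on each ball, so the transition densities killed on leaving a larger ball have a uniform positive interior lower bound [4]. Iteration proves the second estimate. $\square$

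The difference of two solutions satisfies a linear equation with an averaged drift, to which Lemma 3.1 does not apply. The convexity of $\mathcal K_k$ gets around this.

PROPOSITION 3.2. *For $g_0,g_1\in\mathcal K_k$, we have $[S_tg_1-S_tg_0]\le Ce^{-\kappa t}[g_1-g_0]$.*

PROOF. Let $u_\lambda(t)=S_t((1-\lambda)g_0+\lambda g_1)$ for $0\le\lambda\le1$. The quotient $w_h=(u_{\lambda+h}-u_\lambda)/h$ solves

$$\partial_tw_h=\tfrac12\operatorname{tr}(aD^2w_h)+\big(b+\tfrac12\hat a(\nabla u_\lambda+\nabla u_{\lambda+h})\big)\cdot\nabla w_h,\qquad w_h(0)=g_1-g_0.\tag{3.1}$$

The drift is bounded by $C\rho^{1/2}$. Therefore $|w_h|\le C_T\rho$ on $[0,T]$, and the derivatives of $w_h$ are locally bounded uniformly in $h$. In particular, $\nabla u_{\lambda+h}\to\nabla u_\lambda$ as $h\to0$. By uniqueness for the limiting linear equation,

$$\partial_\lambda u_\lambda(t)=Q^\lambda_{0,t}(g_1-g_0),$$

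where $Q^\lambda$ is associated with $u_\lambda$. Apply Lemma 3.1 and integrate in $\lambda$. $\square$

THEOREM 3.3. *Equation (1.1) has a solution $(W^*,\Lambda^*)$ with $W^*\in\mathcal K_{k_0}$ and $W^*(0)=0$ such that the following hold.*

(i) *The diffusion (1.2) for $W^*$ has an invariant probability measure $\mu^*$ with $\int\rho\,d\mu^*<\infty$, and*

$$\Big|E_xf(X_t)-\int f\,d\mu^*\Big|\le Ce^{-\kappa t}[f]\rho(x).$$

(ii) *For each $g\in\mathcal K_k$ there is a constant $\alpha_g$ such that*

$$|S_tg-\Lambda^*t-W^*-\alpha_g|\le Ce^{-\kappa t}\rho.$$

PROOF. Let $u(t)=S_t0$. By (2.4), $\sup_s[u(s)]<\infty$. Proposition 3.2 gives $[u(t+s)-u(t)]\le Ce^{-\kappa t}$ for all $s\ge0$. Hence $u(t,\cdot)-u(t,0)$ converges locally uniformly to a function $W^*$.

Interior estimates for the equations $\partial_tD_iu=LD_iu+H_{x_i}(x,\nabla u)$ show that all spatial derivatives converge locally uniformly as well. Thus $W^*\in\mathcal K_{k_0}$ and $u(t+1)-u(t)\to F(W^*)$. Since $[u(t+1)-u(t)]\to0$, the function $F(W^*)$ is a constant $\Lambda^*$.

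Now $S_tW^*=W^*+\Lambda^*t$, so Lemma 3.1 applies to the semigroup of (1.2). Its first estimate gives $\mu^*$ by the Krylov–Bogolyubov argument, and its second completes (i).

For (ii), let $w(t)=S_tg-S_tW^*$. Proposition 3.2 gives $|w(t,\cdot)-w(t,0)|\le Ce^{-\kappa t}\rho$. Since $w$ solves a linear equation of the form (3.1), it follows that $|w(t+s,0)-w(t,0)|\le Ce^{-\kappa t}$ for $0\le s\le1$. So $w(t,0)$ converges at the same rate. $\square$

3.2. *Uniqueness of the stabilizing solution.* We call a solution $W$ *stabilizing* if (1.2) does not explode and has an invariant probability measure $\mu$ with

$$E_\mu\sup_{t\le1}\big(\rho+|W|+|\nabla W|^2\big)(X_t)<\infty.\tag{3.2}$$

When $\nabla W$ has at most linear growth, (3.2) just says that $\mu$ has a finite second moment. In particular, $W^*$ is stabilizing. For quadratic solutions of the LEQG problem this is the usual notion.

THEOREM 3.4. *There is $\varepsilon_0>0$ such that every solution $(W,\Lambda)$ of (1.1) has the following properties.*

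(i) *If $W$ is bounded below, then $\Lambda\ge\Lambda^*$.*

(ii) *If $W-W^*-\varepsilon_0|x|^2$ is bounded above, then $\Lambda\le\Lambda^*$.*

(iii) *In either case, $\Lambda=\Lambda^*$ implies that $W-W^*$ is constant.*

(iv) *If $W$ is bounded below and stabilizing, then $\Lambda=\Lambda^*$ and $W-W^*$ is constant.*

PROOF. In case (i), Lemma 2.3 gives $W+\Lambda t\ge S_t0+\inf W$. By Theorem 3.3(ii), $\Lambda\ge\Lambda^*$, and if equality holds, then $W-W^*$ is bounded below.

For (ii), take $\varepsilon_0$ so small that $\Gamma+2\varepsilon_0(|x|^2+|\xi|^2)$ still satisfies (A3). Using this function in place of $\Gamma$ does not change $W^*$, which is determined by $S_t0$. The function $g=W^*+\varepsilon_0|x|^2$ then belongs to some $\mathcal K_k$, and Lemma 2.3 gives $W+\Lambda t\le S_tg+C$. Hence $\Lambda\le\Lambda^*$, and if equality holds, then $W-W^*$ is bounded above.

For (iii), let $w=W-W^*$ and let $L^*$ be the generator of (1.2) for $W^*$. Then $L^*w+\frac12\hat a\nabla w\cdot\nabla w=0$. Choose $\lambda>0$ with $-\lambda a\le\hat a\le\lambda a$. We get

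$$L^*e^{\pm\lambda w}=\tfrac\lambda2e^{\pm\lambda w}(\lambda a\mp\hat a)\nabla w\cdot\nabla w\ge0.$$

One of these two exponentials is bounded. A bounded subharmonic function of a recurrent nondegenerate diffusion is constant, so $w$ is constant. This step follows the idea of [17], Theorem 3.8.

For (iv), form $\Phi(x)$ from $W$. Lemma 2.4, applied to $W+\Lambda t$, gives $L\Phi\le K-\Lambda-c_0|x|^2$. So $L\Phi\le0$ outside some ball $B_R$. The diffusion is nondegenerate and has an invariant probability measure, so its hitting time $\tau$ of $\bar B_R$ is finite almost surely.

By (2.3) and (3.2), $\sup_{s\le t}|\Phi(X_s)|$ is $P_\mu$-integrable. Therefore, for $\mu$-almost every $x$,

$$\Phi(x)\ge E_x\Phi(X_{t\wedge\tau})\ge-\max_{\bar B_R}|\Phi|-E_x\big[|\Phi(X_t)|;\tau>t\big].$$

The last expectation tends to zero in $L^1(\mu)$ as $t\to\infty$, because under $P_\mu$ the law of $\Phi(X_t)$ is integrable and independent of $t$. Since $\mu$ has full support, $\Phi$ is bounded below. As $W$ is also bounded below, $W\in\mathcal K_k$ for some $k$. Now apply Theorem 3.3(ii) to $S_tW=W+\Lambda t$. $\square$

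EXAMPLE 3.5. The moment condition in (iv) cannot be dropped, even in the LEQG case. Let $N=2$, $a=I$ and

$$\hat a=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad b=-x-\hat ax,\qquad V=|x|^2+x_1x_2.$$

For $\Gamma=|y|^2$ with $y=x+\xi$, we find $\mathcal F(\Gamma)=2+y_1y_2-|y|^2-V(\xi)$. Thus (A1)–(A3) hold, with $W^*=|x|^2/2$ and $\Lambda^*=1$.

For $\delta\in\mathbb R$, let $f'(s)=2\delta e^{s^2}\int_0^se^{-r^2}dr$. Then $W=W^*+f(x_1)$ solves (1.1) with $\Lambda=1+\delta$, and it is bounded below if $\delta\ge0$. Its diffusion is

$$dX^1=-X^1dt+dB^1,\qquad dX^2=(-X^2+f'(X^1))\,dt+dB^2.$$

A stationary $X^1$ satisfies $|X_s^1|^2=O(\log|s|)$ almost surely as $s\to-\infty$. Hence $X_t^2=\int_{-\infty}^te^{s-t}(f'(X^1_s)\,ds+dB_s^2)$ converges and defines a stationary solution. So *every* real $\Lambda$ has a solution with an ergodic diffusion.

**4. Verification theorem and the breakdown point.** In this section $\hat a$ is given by (1.3). We write $F_\theta$ and $H_\theta$ when the parameter matters.

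4.1. *Verification.*

LEMMA 4.1. *Assume* (A1) *and* (A2)*, and let $w$ be regular on $[0,T]\times\mathbb R^N$.*

(i) *If $w(0)\ge0$ and $\partial_tw\ge F(w)$, then the feedback $z_s=-G^T\nabla w(T-s,X_s)$ satisfies $J^\theta_T(x,z)\le w(T,x)$.*

(ii) *If $w(0)\le0$ and $\partial_tw\le F(w)$, then $J_T^\theta(x,z)\ge w(T,x)$ for every control $z$.*

PROOF. Put $I_s=\int_0^s(V(X_r)+\frac12|z_r|^2)\,dr$. By Itô's formula, $M_s=\exp\theta(I_s+w(T-s,X_s))$ has drift

$$\theta M_s\big(F(w)-\partial_tw+\tfrac12|z_s+G^T\nabla w|^2\big).$$

In case (i) the feedback has linear growth, so the controlled process exists. Then $M$ is a positive local supermartingale, which proves (i).

In case (ii) we may assume $Ee^{\theta I_T}<\infty$ and $w(T,x)>0$. Form $M$ with $w-\zeta$ in place of $w$, for small $\varepsilon$. Let $\tau\le T$ be the first time $s$ at which $(w-\zeta)(T-s,X_s)\le0$. Before $\tau$ we have $\zeta\le w\le C\rho$. By Lemma 2.3(i), $M_{s\wedge\tau}$ is therefore a local submartingale for a suitable $\gamma$. It is dominated by a constant multiple of $e^{\theta I_T}$, because $w-\zeta$ is bounded above. Hence

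$$e^{\theta(w-\zeta)(T,x)}\le EM_\tau\le Ee^{\theta I_T}.$$

Let $\varepsilon\to0$. $\square$

THEOREM 4.2. *Under* (A1)–(A3)*, we have $\inf_zJ^\theta_T(x,z)=(S_T0)(x)$ and $\Lambda(\theta,x)=\Lambda^*$ for all $x$. The feedback $z_t=-G^T\nabla W^*(X_t)$ attains $\Lambda^*$.*

PROOF. Apply both parts of Lemma 4.1 to $S_t0$, and part (i) to $W^*-\inf W^*+\Lambda^*t$. Then use Theorem 3.3(ii). $\square$

4.2. *Validity of* (A3) *below the breakdown point.* We now impose a condition at infinity only.

(B) There are a matrix $A$ and a convex $C^1$ function $V_\infty$ such that $Db(x)\to A$ and $|\nabla V(x)-\nabla V_\infty(x)|=o(|x|)$ as $|x|\to\infty$.

Put $H_\infty(x,p)=\frac12\hat ap\cdot p+Ax\cdot p+V_\infty(x)$. For every $\varepsilon>0$,

$$|H-H_\infty|\le\varepsilon(|x|^2+|p|^2)+C_\varepsilon.\tag{4.1}$$

THEOREM 4.3. *Assume* (A1), (A2) *and* (B)*, and let $\theta>0$. The following are equivalent.*

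(a) $\theta<\theta^*$.

(b) *There is a smooth $W_0\ge0$ with $cI\le D^2W_0\le CI$ and $H_\infty(y,\nabla W_0(y))\le C-c|y|^2$.*

*If they hold, and if the range of $Db(x)-A$ is contained in the range of $\hat a$ for every $x$, then* (A3) *holds.*

PROOF. Assume (b). By (4.1), $F_{\theta'}(W_0)\le C$ for some $\theta'>\theta$. Lemma 4.1(i) with $w=W_0+Ct$ gives (a).

Now assume (a). There are $\theta'>\theta$, a point $x_0$ and a control $z$ such that the nondecreasing function $j(t)=J^{\theta'}_t(x_0,z)$ is finite for all $t$. Steps 1–3 prove (b), and Step 4 proves (A3).

*Step 1: a dual lower bound.* Choose $\lambda>1$ so close to $1$ that $(\theta'a-GG^T)/\lambda>\hat a$. By (A2) and (4.1), there is $\delta>0$ such that

$$\lambda H_{\theta'}(y,q/\lambda)\ge\tilde H(y,q)-C,\qquad\tilde H(y,q)\equiv H_\infty(y,q)+2\delta(|y|^2+|q|^2).$$

Put $\ell(q,v)=\inf_y\{v\cdot y+\tilde H(y,q)\}$. This function is continuous, and $|\ell|\le C(1+|q|^2+|v|^2)$.

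A *tree from $q$ on $[0,t]$* is a random function $P$ with finitely many possible paths, each right-continuous and affine on finitely many pieces, such that

$$P_{0-}=q,\qquad P_t=0,\qquad E[P_s-P_{s-}\mid P_r,\ r<s]=0\quad\text{for }0\le s\le t.$$

Define

$$U_t(q)=\inf\Big\{-E\int_0^t\ell(P_s,\dot P_s)\,ds:\ P\text{ is a tree from }q\text{ on }[0,t]\Big\}.$$

We claim that, for $t\ge1$,

$$q\cdot x_0-\lambda j(t)-Ct\le U_t(q)\le C(t+|q|^2).\tag{4.2}$$

For the upper bound, move linearly to $0$ in unit time and stay there.

For the lower bound, first fix one path $p$ of a tree from $q$. Let $E^p$ denote expectation under the Girsanov measure that makes $B-\theta'\int\sigma p\,ds$ a Brownian motion. Its relative entropy is $\frac{\theta'^2}2\int_0^tap\cdot p\,ds$, so Jensen's inequality gives

$$j(t)\ge E^p\int_0^t\Big(V(X_s)+\tfrac12|z_s|^2-\tfrac{\theta'}2ap_s\cdot p_s\Big)ds.$$

In particular, $X$ and $z$ are square integrable over $[0,t]$ under this measure. The mean $m_s=E^pX_s$ satisfies $\dot m=E^p[b(X)+Gz]+\theta'ap$. Integration by parts gives

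$$0=q\cdot x_0+\int_0^t(\dot p\cdot m+p\cdot\dot m)\,ds+\sum_s(p_s-p_{s-})\cdot m_s.$$

Add the last two displays and minimize the integrand over the values of $X$ and $z$. We get

$$j(t)\ge q\cdot x_0+\int_0^t\inf_y\{\dot p\cdot y+H_{\theta'}(y,p)\}\,ds+\sum_s(p_s-p_{s-})\cdot m_s.$$

The vector $m_s$ depends only on the path $p$ before time $s$. Hence the last sum vanishes when we average over the paths of the tree. Applying the averaged inequality to $P/\lambda$ and multiplying by $\lambda$ proves (4.2).

*Step 2: averaging over the horizon.* A mixture of trees from $q_0$ and $q_1$ is a tree from the corresponding convex combination, so $U_t$ is convex. Appending the zero path shows that $U_t+t\ell(0,0)$ is nonincreasing in $t$, so $U_t$ is measurable in $t$. Placing a segment before a tree gives

$$U_{t+\tau}(q)\le U_t(q+\tau v)-\int_0^\tau\ell(q+sv,v)\,ds.$$

Let $U=T^{-1}\int_1^{T+1}U_t\,dt$, a finite convex function. Integrating in $t$, we find for $0<\tau\le1$ that

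$$\int_0^\tau\ell(q+sv,v)\,ds-U(q+\tau v)+U(q)\le\frac1T\int_0^\tau(U_{1+s}-U_{T+1+s})(q)\,ds\le\tau\Big(\frac CT|q|^2+C_T\Big).$$

Here $C$ is independent of $T$, by (4.2). Fix $T\ge C/\delta$. At each point where $U$ is differentiable, we obtain

$$\ell(q,v)-v\cdot\nabla U(q)\le\delta|q|^2+C_T\qquad\text{for all }v.$$

Since $\tilde H$ is convex in $y$, the supremum of the left side over $v$ is $\tilde H(\nabla U(q),q)$. The subdifferential $\partial U(q)$ is the convex hull of limits of gradients. Using the convexity of $\tilde H$ in $y$ once more, we conclude that

$$H_\infty(y,q)\le C-\delta(|y|^2+|q|^2)\qquad\text{whenever }y\in\partial U(q).\tag{4.3}$$

*Step 3: regularization.* Let $w$ be the sum of $\frac\varepsilon2|\cdot|^2$ and the convex conjugate of $U+\frac\varepsilon2|\cdot|^2$. Then $\varepsilon I\le D^2w\le(\varepsilon+\varepsilon^{-1})I$ in the sense of distributions. Each point of the graph of $\nabla w$ has the form

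$$\big(y+\varepsilon q,\ q+\varepsilon(y+\varepsilon q)\big),\qquad y\in\partial U(q).$$

Since $DH_\infty$ has at most linear growth, (4.3) implies that $H_\infty\le C-\frac\delta2(|y|^2+|q|^2)$ on this graph if $\varepsilon$ is small. Mollifying $w$ changes its gradient by a bounded amount. After adding a constant, we obtain $W_0$ as in (b).

*Step 4: construction of $\Gamma$.* For a constant $M$ to be chosen, put

$$\psi=M\rho^{1/2},\qquad y=x+\xi-\hat a\nabla\psi(x),\qquad\Gamma(x,\xi)=W_0(y).$$

The derivatives of $\psi$ of orders one to three are bounded, and $M\rho^{-3/2}I\le D^2\psi\le M\rho^{-1/2}I$. The conditions of (A3) other than the bound on $\mathcal F(\Gamma)$ are immediate.

We have $p=\nabla W_0(y)$ and $\nabla_x\Gamma-p=-D^2\psi\,\hat ap$. Since $|b|\,|D^2\psi|$ and $\xi-(y-x)$ are bounded,

$$\mathcal F(\Gamma)\le H(x,p)+H_x(x,p)\cdot(y-x)-M\rho(x)^{-3/2}|\hat ap|^2+C_M(1+|x|+|y|).\tag{4.4}$$

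If $H$ is replaced by $H_\infty$, the first two terms on the right become $H_\infty(y,p)-D(y,x)$, where

$$D(y,x)=V_\infty(y)-V_\infty(x)-\nabla V_\infty(x)\cdot(y-x)\ge0.$$

Let $e=\nabla V_\infty(x)$. Then $D(y,x)=V_\infty(y)+V_\infty^*(e)-e\cdot y$, where $V_\infty^*$ is the convex conjugate. The bounds $c|x|^2-C\le V_\infty\le C\rho$ give $|e|\ge c|x|-C$ and $V_\infty^*(e)\ge c|e|^2-C$. Hence $D(y,x)\ge c|x|^2-C\rho(y)$. Since $D\ge\eta D$ for small $\eta>0$, condition (b) yields

$$H_\infty(y,p)-D(y,x)\le C-c_1(|x|^2+|y|^2)$$

with $c_1>0$ independent of $M$.

Let $b_1=b-Ax$ and $V_1=V-V_\infty$. The error made in replacing $H$ by $H_\infty$ is

$$b_1(x)\cdot p+V_1(x)+\nabla V_1(x)\cdot(y-x)+p\cdot Db_1(x)(y-x).$$

By (B), the sum of the first three terms is at most $\frac{c_1}4(|x|^2+|y|^2)+C$. The same bound holds for the last term when $|x|\ge R$, for a large $R$ independent of $M$. When $|x|\le R$, the range condition gives

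$$|p\cdot Db_1(x)(y-x)|\le C|\hat ap|\,|y-x|\le\tfrac{c_1}4(|x|^2+|y|^2)+C_2|\hat ap|^2.$$

Choose $M=C_2(1+R^2)^{3/2}$. Then (4.4) gives $\mathcal F(\Gamma)\le C-\frac{c_1}4(|x|^2+|y|^2)$, which implies (A3). $\square$

The range condition is automatic when $\hat a$ is invertible or $b$ is affine. This gives the result announced in the Introduction.

COROLLARY 4.4. *Assume* (A1), (A2) *and* (B)*. The conclusions of Theorems 3.3, 3.4 and 4.2 hold for every $\theta\in(0,\theta^*)$ with $\det(\theta a-GG^T)\ne0$. If $b$ is affine, they hold for every $\theta\in(0,\theta^*)$.*

REMARK 4.5. Condition (b) involves only $\hat a$, $A$ and $V_\infty$. In particular, if $V_\infty$ is quadratic, then $\theta^*$ is exactly the breakdown point of the limiting LEQG problem.

**5. Perturbation of coefficients.** Let $H_n$ be built from coefficients $\hat a_n$, $b_n$ and $V_n\ge0$, with $b_n,V_n$ smooth. The matrix $a$ is kept fixed.

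THEOREM 5.1. *Assume* (A1)–(A3) *for $H$. Suppose that $H_n(0,0)\to H(0,0)$ and*

$$|D(H_n-H)|\le\varepsilon_n(1+|x|+|p|),\qquad\varepsilon_n\to0.$$

*Then $H_n$ satisfies* (A1)–(A3) *for large $n$. Moreover, $\Lambda_n^*\to\Lambda^*$ and $W_n^*\to W^*$ in $C^2_{\rm loc}$.*

PROOF. For large $n$ the assumptions hold with the same $\Gamma$ and with uniform constants. The proof of Theorem 2.5 then gives one $k$ with $W_n^*\in\mathcal K_k$ for all these $n$. By (2.4), the gradients are locally uniformly bounded. Integrating the equation against a test function bounds $\Lambda_n^*$. Interior elliptic estimates give compactness in $C^2_{\rm loc}$. Each limit point is a solution of (1.1) that lies in $\mathcal K_k$ and vanishes at $0$. By Theorem 3.3(ii), it equals $(W^*,\Lambda^*)$. $\square$

Thus the optimal value is continuous at every $\theta$ covered by Corollary 4.4. The next theorem shows that the convergence of $Db$ in (B) cannot be replaced by closeness to a constant matrix.

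THEOREM 5.2. *For each $\eta>0$ there is a control problem with $N=2$ and $a=I$ that has the following properties. It satisfies* (A1), (A2) *and the condition on $V$ in* (B)*, and $\sup|Db-A|\le\eta$ for some matrix $A$. There is $\theta_0\in(0,\theta^*)$ at which $\hat a$ is invertible and*

$$\Lambda(\theta_0,x)<\inf_{\theta>\theta_0}\Lambda(\theta,x)\qquad\text{for all }x.$$

PROOF. We construct an increasing family of functions that are strict subsolutions at infinity, except for one member, which is an exact solution. This member bounds the value at $\theta_0$, and it ceases to do so when $\theta>\theta_0$.

Use polar coordinates $(r,\phi)$, and write $\mathsf c=\cos2\phi$, $\mathsf s=\sin2\phi$ and $Ax=(-x_2,x_1)$. Fix a small $\varepsilon>0$, and then a much smaller $\delta>0$. Constants in $O(\cdot)$ do not depend on $\delta$. Let $G=(0,\sqrt2)^T$ and $\theta_0=1+\varepsilon\delta$. At $\theta_0$ the matrix (1.3) is

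$$\hat a_0=\operatorname{diag}(1,-1)+\varepsilon\delta I.$$

Let $\chi(r)\in[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ for $r\ge1$. Put

$$\omega=(1-2\varepsilon\mathsf{sc})^{-1},\qquad b_0=(1+\chi(\omega-1))Ax,\qquad F^0(w)=\tfrac12\Delta w+\tfrac12\hat a_0\nabla w\cdot\nabla w+b_0\cdot\nabla w.$$

For $w=\frac12r^2g(\phi)$ and $r\ge1$, the first-order part of $F^0(w)$ equals $\frac12r^2\mathcal E(g)$, where

$$\mathcal E(g)=\omega g'+\mathsf c\,(g^2-\tfrac14g'^2)-\mathsf s\,gg'+\varepsilon\delta\,(g^2+\tfrac14g'^2).$$

The function $f_2=-\frac12\mathsf s-\frac\varepsilon3\mathsf c^3$ satisfies

$$\omega f_2'=-\mathsf c,\qquad2\mathsf cf_2-\mathsf sf_2'=-2\varepsilon(\tfrac13\mathsf c^4+\mathsf s^2\mathsf c^2).$$

The even function $\frac13\mathsf c^4+\mathsf s^2\mathsf c^2$ has mean $\frac14$, and $\mathsf{sc}$ is odd. Hence there is a smooth periodic $f_3$ with

$$\omega f_3'=2\varepsilon(\tfrac13\mathsf c^4+\mathsf s^2\mathsf c^2-\tfrac14).$$

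For $|\lambda|\le4\delta$, let $g_\lambda=\lambda+\lambda^2f_2+\lambda^3f_3$. Expanding in $\lambda$, we obtain

$$\mathcal E(g_\lambda)=\varepsilon\lambda^2(\delta-\tfrac12\lambda)+O(\delta^2\lambda^2)\tag{5.1}$$

in the $C^2$ norm on the circle. Set $w_\lambda=\frac12r^2\big(\lambda+\chi(r)(\lambda^2f_2+\lambda^3f_3)\big)$. Since $b_0\cdot x=0$,

$$F^0(w_\lambda)=\lambda+\tfrac12r^2\mathcal E(g_\lambda)+O(\lambda^2)\qquad\text{uniformly on }\mathbb R^2.\tag{5.2}$$

Now define

$$b=b_0+\hat a_0\nabla w_{-\delta},\qquad V=F^0(w_{-\delta})+2\delta,\qquad W_\lambda=w_\lambda-w_{-\delta}.$$

Then $F_{\theta_0}(W_\lambda)=F^0(w_\lambda)+2\delta$ and $|Db-A|\le C(\varepsilon+\delta)$. Condition (A1) is clear, and (A2) follows from (5.1) and (5.2). The function $V_\infty=\frac12r^2\mathcal E(g_{-\delta})$ is $C^1$ and convex, because $\mathcal E(g_{-\delta})=\frac32\varepsilon\delta^3+O(\delta^4)$ in $C^2$. For $r\ge1$, the difference $V-V_\infty$ depends only on $\phi$. So $V$ satisfies the condition in (B).

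The function $W_0=-w_{-\delta}$ is nonnegative, and $F_{\theta_0}(W_0)=2\delta$. By Lemma 4.1(i),

$$\Lambda(\theta_0,x)\le2\delta.$$

Next, $W_{4\delta}\ge0$, and $\mathcal E(g_{4\delta})<0$ by (5.1). Hence $F_\theta(W_{4\delta})$ is bounded above for $\theta$ slightly larger than $\theta_0$. The same lemma gives $\theta_0<\theta^*$.

Finally, let $\theta>\theta_0$. For $|\lambda|\le\delta$ we have $\mathcal E(g_\lambda)\ge\frac14\varepsilon\delta\lambda^2$ and $|\nabla W_\lambda|\ge\frac12(\lambda+\delta)r$. Therefore

$$F_\theta(W_\lambda)\ge\tfrac18r^2\big(\varepsilon\delta\lambda^2+(\theta-\theta_0)(\lambda+\delta)^2\big)\ge c_\theta r^2$$

with $c_\theta>0$ independent of $\lambda$. Also $F_\theta(W_\delta)\ge\frac52\delta$ everywhere, and $|\partial_\lambda W_\lambda|\le r^2$.

Choose a smooth function $\lambda(t)$ with $\lambda(0)=-\delta$, $0\le\lambda'\le c_\theta$ and $\lambda(t)=\delta$ for $t\ge t_0$. Choose a smooth $h$ with $h=0$ on $[0,t_0]$, $h'\le\frac52\delta$, and $h'=\frac52\delta$ for large $t$. Then $w=W_{\lambda(t)}+h(t)$ is regular and satisfies $w(0)=0$ and $\partial_tw\le F_\theta(w)$. Lemma 4.1(ii) gives $\Lambda(\theta,x)\ge\frac52\delta$. $\square$

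**6. Representation of $\Lambda^*$.** When $\hat a$ is indefinite, (1.1) is the equation of a game with two players. In the linear convex case its value is nevertheless a pure maximum.

Let $\mathcal P$ be the class of $\mathbb R^N$-valued processes

$$dP_t=Y_t\,dt+Z_t\,dB_t,\qquad0\le t\le1,$$

on arbitrary filtered probability spaces, such that $P_0$, $Y$ and $Z$ are square integrable and $P_1$ has the same law as $P_0$. Let $V^*$ be the convex conjugate of $V$.

THEOREM 6.1. *Assume* (A1)–(A3)*. If $b(x)=Ax$ and $V$ is convex, then $W^*$ is convex and*

$$\Lambda^*=\max_{P\in\mathcal P}E\int_0^1\Big(\tfrac12\hat aP_t\cdot P_t+\operatorname{tr}(\sigma Z_t)-V^*(-Y_t-A^TP_t)\Big)dt.\tag{6.1}$$

*The maximum is attained by $P_t=\nabla W^*(X_t)$, where $X$ is the stationary diffusion (1.2) for $W^*$.*

PROOF. Let $u(t)=S_t0$ and

$$D(t,x,\xi)=u(t,x)+\xi\cdot\nabla u(t,x)-u(t,x+\xi).$$

Put $p=\nabla u(t,x)$ and $p'=\nabla u(t,x+\xi)$, so that $\nabla_\xi D=p-p'$. By (2.1) and the convexity of $H$ in $x$,

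$$\partial_tD\le\tfrac12\operatorname{tr}(aD_x^2D)+H_p(x,p)\cdot(\nabla_xD-\nabla_\xi D)+H_p\big(x+\xi,\tfrac12(p+p')\big)\cdot\nabla_\xi D.$$

The coefficients grow at most linearly, $D$ grows at most quadratically, and $D(0)=0$. The maximum principle, with the penalty $\zeta$ on $\mathbb R^{2N}$, gives $D\le0$. Thus $u(t)$ and $W^*$ are convex.

By (A2), $ct|x|^2-Ct$ is a subsolution of (2.2) for $t\le1$ if $c$ is small and $C$ is large. Comparison with $W^*-\inf W^*+\Lambda^*t$ shows that $W^*\ge c|x|^2-C$.

Let $P\in\mathcal P$ and $0<\varepsilon\le1$. Put $W_\varepsilon=W^*+\varepsilon|x|^2$. Its conjugate $U$ is smooth and has a bounded Hessian. Set $y=\nabla U(P)$ and $M=D^2W_\varepsilon(y)$, so that $P=\nabla W_\varepsilon(y)$. From $y\cdot P\ge W_\varepsilon(y)-W_\varepsilon(0)$ we get $|y|\le C(1+|P|)$, uniformly in $\varepsilon$. Itô's formula for $U(P)$ gives

$$E\int_0^1\big(y\cdot Y+\tfrac12\operatorname{tr}(Z^TM^{-1}Z)\big)dt=0.$$

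The stochastic integral has mean zero here because $E\sup_t|y_t|^2<\infty$ and $Z$ is square integrable. We also have

$$\operatorname{tr}(\sigma Z)\le\tfrac12\operatorname{tr}(aM)+\tfrac12\operatorname{tr}(Z^TM^{-1}Z),\qquad-V^*(-Y-A^TP)\le V(y)+y\cdot Y+Ay\cdot P.$$

Hence the expectation in (6.1) is at most

$$E\int_0^1F(W_\varepsilon)(y_t)\,dt\le\Lambda^*+C\varepsilon E\int_0^1\rho(P_t)\,dt.$$

Letting $\varepsilon\to0$ proves the upper bound.

For $P=\nabla W^*(X)$, differentiation of (1.1) gives $Y=-A^TP-\nabla V(X)$ and $Z=D^2W^*(X)\sigma$. Both $\sup_t|P_t|$ and $Y$ are square integrable, so $Z$ is too, by the Burkholder–Davis–Gundy inequality. Thus $P\in\mathcal P$. The integrand in (6.1) is the value at $X_t$ of

$$H(x,\nabla W^*)-x\cdot H_x(x,\nabla W^*)+\operatorname{tr}(aD^2W^*)=\Lambda^*+L^*(x\cdot\nabla W^*-W^*).$$

The last term is $\mu^*$-integrable, and $x\cdot\nabla W^*-W^*$ has at most quadratic growth. By Itô's formula and stationarity, that term has mean zero. $\square$

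The class $\mathcal P$ does not depend on $\theta$, and the functional in (6.1) is affine in $\theta$. Together with Corollary 4.4, this gives the following.

COROLLARY 6.2. *Assume* (A1) *and* (A2)*, with $b$ linear and $V$ convex. Then the optimal value $\Lambda(\theta,x)$ is given by (6.1) for every $\theta\in(0,\theta^*)$, and it is a convex function of $\theta$ on this interval.*
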